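# A short proof of Sturm's spectral gap estimate for manifolds with conical singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sturm proved a Lichnerowicz-type estimate for manifolds with finitely or countably many conical singularities, near which the Ricci curvature may tend to $-\infty$ like $-r^{-2}$. We give an elementary proof that needs no analysis at the singular points. We cut off the tips, impose Neumann conditions, and add one explicit divergence to Bochner's formula. This term absorbs both the negative curvature and the concavity of the new boundary. The proof also gives the full Lichnerowicz factor $n/(n-1)$, under a weaker hypothesis on the cross-sections.

## 1. The result

### Setting

Let $n\ge3$; manifolds are connected. Let $M$ be a complete length space, and let $\{z_i\}$ be a finite or countable closed discrete subset whose complement $M^\circ$ is a smooth Riemannian $n$-manifold without boundary. Following Sturm [S, §§2.3 and 5.3], we assume:

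* The open balls $B_i=B_{\rho_i}(z_i)$, called *caps*, are pairwise disjoint, and $\operatorname{Ric}\ge K$ on $M\setminus\bigcup_iB_i$.
* With $r=d(z_i,\cdot)$, the punctured cap is $(0,\rho_i)\times N_i$ with metric
$$g=dr^2+f_i(r)^2g_{N_i},\qquad f_i(r)=\frac{\sin(\sqrt{\ell_i}\,r)}{\sqrt{\ell_i}},\qquad 0<\ell_i\le L_i:=\Big(\frac{\pi}{2\rho_i}\Big)^2 .$$
* Each $N_i$ is a complete $(n-1)$-manifold with $\operatorname{Ric}_{N_i}\ge(n-2)\kappa_i$.

Let $-\Delta$ be the self-adjoint operator associated with the form $\int|\nabla v|^2$ on $H^1(M^\circ)$, the space of all $L^2$ functions with weak gradient in $L^2$. Put
$$\lambda_1=\inf\big(\operatorname{spec}(-\Delta)\setminus\{0\}\big),\qquad \delta_i=(1-\kappa_i)^+,$$
$$K_i=(n-1)\ell_i-\frac{\delta_i}{3}\big[2(n+1)L_i+(n-2)\ell_i\big],\qquad K_*=\min\Big\{K,\ \inf_iK_i\Big\}.$$

### Previous results

On a smooth closed manifold with $\operatorname{Ric}\ge K>0$, Lichnerowicz [L] proved $\lambda_1\ge\frac n{n-1}K$. There are extensions to stratified spaces with a uniform lower Ricci bound (Mondello [M, Theorem 1.1]). There are also extensions to Ricci deficits in $L^p$ with $p>n/2$ (Aubry [A]) or in the Kato class (Carron–Rose [CR]). None of these allows a deficit of order $r^{-2}$.

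For that case the best results I know, and the only proof, are Sturm's. Suppose that $\kappa_i=\kappa$ for all $i$.

**(A)** *Main theorem* [S, Theorem 1.1]. If $\ell_i=L_i=\ell$ for all $i$ and $\frac{6-n}4\le\kappa\le1$, then
$$\lambda_1\ge\min\{K,\ (n\kappa-1)\ell\}.$$

**(B)** *General form* [S, Theorem 5.5 and Corollary 5.7]. If $t:=\frac{4(n-1)}{n(n-2)}(1-\kappa)^+<1$, then every nonzero eigenvalue of $-\Delta$ is at least
$$\frac n{n-1}\Big(1+\frac{t}{(1-t)(n-1)^2}\Big)^{-1}K_* .$$

### What is new

The main contribution is a short proof of (A) and (B). It gives the following stronger statement.

**Theorem.** *If $\sup_i\delta_i<\frac{n-2}2$, then*
$$\lambda_1\ge\frac n{n-1}\,K_* .$$

In (A) we have $\delta_i\le\frac{n-2}4$ and $K_i=(n\kappa-1)\ell$. In (B) we have $\delta_i<\frac{n(n-2)}{4(n-1)}<\frac{n-2}2$. So the Theorem contains both.

It also bounds the whole nonzero spectrum without assuming compactness, and the round sphere shows that the factor $\frac n{n-1}$ is optimal. For $n\ge4$ the hypothesis holds automatically whenever $K_*>0$, by (1) below. For $n=3$ it reads $\inf_i\kappa_i>\frac12$, where (B) requires $\kappa>\frac58$.

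## 2. Proof

We may assume $K_*>0$. We may also assume that every $\delta_i$ is positive. Indeed, we only use $\operatorname{Ric}_{N_i}\ge(n-2)(1-\delta_i)$. So we can replace each vanishing $\delta_i$ by a number in $(0,\frac14]$ so small that $K_i$ drops by less than $\eta$, and let $\eta\to0$ at the end.

Since $L_i\ge\ell_i$,
$$0<K_*\le K_i\le(n-1-n\delta_i)\,\ell_i. \tag{1}$$
Thus $\delta_i<\frac{n-1}n$, and each $N_i$ is compact by Myers' theorem. Hence $M$ is locally compact, and its closed bounded sets are compact by Hopf–Rinow. By (1) the radii $\rho_i\le\pi/(2\sqrt{\ell_i})$ are bounded, so a bounded set meets only finitely many caps.

### Step 1. Bochner's formula with one extra term

For a smooth function $u$, let $E=\nabla^2u-\frac1n(\Delta u)g$ be its trace-free Hessian. We identify vectors with covectors, so that $E\nabla u=\frac12\nabla|\nabla u|^2-\frac1n\Delta u\,\nabla u$. Bochner's formula reads
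$$\operatorname{div}(E\nabla u)=|E|^2+\operatorname{Ric}(\nabla u,\nabla u)+\tfrac{n-1}n\langle\nabla u,\nabla\Delta u\rangle. \tag{2}$$

Now work in one cap and drop the index $i$. Write
$$m=n-2,\qquad h=f'/f=\sqrt\ell\cot(\sqrt\ell\,r),\qquad \nabla u=u_r\partial_r+T,\quad T\perp\partial_r .$$
The standard warped product formulas [O, Ch. 7] give $\nabla_{\partial_r}\partial_r=0$, $\nabla_T\partial_r=hT$, $\operatorname{div}\partial_r=(n-1)h$, and
$$\begin{aligned}
\operatorname{Ric}(\nabla u,\nabla u)&=(n-1)\ell\,|\nabla u|^2+\operatorname{Ric}_N(T,T)-\frac m{f^2}|T|^2\\
&\ge(n-1)\ell\,|\nabla u|^2-\frac{m\delta}{f^2}|T|^2 .
\end{aligned}\tag{3}$$

Only the tangential part $T$ sees negative curvature, so we correct only that part. For a Lipschitz function $w(r)\ge0$, put
$$X=E\nabla u+w|T|^2\partial_r,\qquad S=E+\tfrac w2\,(\partial_r\otimes T+T\otimes\partial_r).$$
Since $\partial_r|T|^2=2\langle\nabla_{\partial_r}\nabla u,T\rangle=2E(\partial_r,T)$, we have almost everywhere
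$$\begin{aligned}
\operatorname{div}(w|T|^2\partial_r)&=2wE(\partial_r,T)+\big(w'+(n-1)hw\big)|T|^2,\\
|S|^2&=|E|^2+2wE(\partial_r,T)+\tfrac12w^2|T|^2 .
\end{aligned}$$
Set $Q(w)=w'+(n-1)hw-\frac12w^2$. Combining these two lines with (2) gives
$$\operatorname{div}X=|S|^2+Q(w)|T|^2+\operatorname{Ric}(\nabla u,\nabla u)+\tfrac{n-1}n\langle\nabla u,\nabla\Delta u\rangle. \tag{4}$$

Suppose also that $u_r=0$ on $\{r=\varepsilon\}$. There $\nabla u=T$ and $0=T\langle\nabla u,\partial_r\rangle=E(T,\partial_r)+h|T|^2$. Hence
$$\langle X,-\partial_r\rangle=(h-w)|T|^2\qquad\text{on }\{r=\varepsilon\}. \tag{5}$$

### Step 2. The weight

Fix $c>0$ such that $\delta_i\le\frac m2-4c$ for all $i$. Put $b=m+2c>1$ and $\sigma=c/b$. These constants do not depend on the cap.

**Lemma.** *For each cap and all sufficiently small $\varepsilon>0$, there is a Lipschitz function $w\ge0$ on $[\varepsilon,\rho]$ with $w(\rho)=0$, $w(\varepsilon)\ge h(\varepsilon)$, and*
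$$(n-1)\ell-\frac{m\delta}{f^2}+Q(w)\ \ge\ K_*+\sigma w^2\qquad\text{a.e.} \tag{6}$$

*Proof.* Take $w=\beta H$, where
$$H(r)=\sqrt L\cot(\sqrt L\,r),\qquad \beta(r)=\max\bigg\{2\delta,\ b\,\Big(\frac{\sin(\sqrt L\,\varepsilon)}{\sin(\sqrt L\,r)}\Big)^{c}\bigg\}.$$
Then $w(\rho)=0$, and $w(\varepsilon)/h(\varepsilon)\to b>1$ as $\varepsilon\to0$.

We have $H'=-L-H^2$ and $\beta'\ge-c\beta H$. Also $0\le H\le h$, because $x\cot x$ decreases on $(0,\frac\pi2]$. Therefore
$$Q(w)\ge\beta\big(m-\tfrac\beta2-c\big)H^2-\beta L .$$
Since $2\delta\le\beta\le m+2c$,
$$\beta\big(m-\tfrac\beta2\big)-m\delta=\big(\tfrac m2-\delta\big)\beta+\tfrac12(m-\beta)(\beta-2\delta)\ge4c\beta-c\beta=3c\beta .$$
The set $\{\beta>2\delta\}$ shrinks towards $r=0$ as $\varepsilon\to0$. So for small $\varepsilon$ we have $L\le cH^2$ on this set, and hence $\beta L\le2\delta L+c\beta H^2$ on all of $[\varepsilon,\rho]$. These three estimates and $\beta\le b$ give
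$$Q(w)\ge m\delta H^2-2\delta L+c\beta H^2\ge m\delta H^2-2\delta L+\sigma w^2 .$$

By the definition of $K_i$, (6) now follows from
$$f^{-2}\le H^2+\tfrac13(2L+\ell). \tag{7}$$
If $L=\ell$, as in (A), this is an identity. In general, for $s\in[\ell,L]$ and $x=\sqrt s\,r$, the bound $x\cot x\le1-x^2/3$ gives
$$\frac{d}{ds}\,\frac{s}{\sin^2(\sqrt s\,r)}=\frac{1-x\cot x}{\sin^2x}\ge\frac13 .$$
Integrating over $[\ell,L]$ yields $H^2+L-f^{-2}\ge\frac13(L-\ell)$, which is (7). ∎

### Step 3. The Neumann gap after removing the tips

Choose $\varepsilon_i$ and $w_i$ for each cap by the Lemma, and let
$$\Omega=M\setminus\bigcup_iB_{\varepsilon_i}(z_i),\qquad \Lambda=\frac n{n-1}K_* .$$
Then $\Omega$ is a connected smooth manifold with boundary, and its outer normal is $-\partial_r$. Let $A\ge0$ be its Neumann Laplacian, the operator associated with $\int_\Omega|\nabla u|^2$ on $H^1(\Omega)$.

Fix $\lambda\in(0,\Lambda)$, and let $u$ lie in the spectral subspace of $A$ for $[0,\lambda]$. Then $u$ is in the domain of every power of $A$; in particular $Au\in H^1(\Omega)$. By local elliptic regularity, $u$ is smooth up to the boundary, where $u_r=0$.

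Define $X$ and $S$ on $\Omega$ as in Step 1, using $w=w_i$ in the $i$-th cap and omitting all terms containing $w$ outside the caps. On each truncated cap, the field $w|T|^2\partial_r$ has bounded covariant derivative and tends to $0$ as $r\uparrow\rho_i$. So $X$ is locally Lipschitz on $\Omega$. By (5), its outer normal component is nonpositive.

Put $G=(|S|^2+\sigma w^2|T|^2)^{1/2}$. In the caps, use (3), (4), (6) and $(n-1)\ell_i\ge K_*$. Outside them, use (2) and $K\ge K_*$. This gives, almost everywhere on $\Omega$,
$$\operatorname{div}X\ge G^2+K_*|\nabla u|^2+\tfrac{n-1}n\langle\nabla u,\nabla\Delta u\rangle. \tag{8}$$

If $\Omega$ is compact, it is enough to integrate (8). In general we insert the cutoff $\chi=(1-d(o,\cdot)/R)^+$, with $o\in\Omega$ fixed. Note that
$$|X|\le(|S|+2w|T|)\,|\nabla u|\le CG\,|\nabla u|,\qquad C^2=1+4/\sigma .$$
The divergence theorem gives $\int_\Omega\operatorname{div}(\chi^2X)\le0$. Hence
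$$\begin{aligned}
\int_\Omega\chi^2\Big(K_*|\nabla u|^2+\tfrac{n-1}n\langle\nabla u,\nabla\Delta u\rangle\Big)
&\le\int_\Omega\big(2C\chi G\,|\nabla\chi||\nabla u|-\chi^2G^2\big)\\
&\le\frac{C^2}{R^2}\int_\Omega|\nabla u|^2 .
\end{aligned}$$
Let $R\to\infty$, using dominated convergence. Since $\int_\Omega|\nabla u|^2=\langle Au,u\rangle$ and $\int_\Omega\langle\nabla u,\nabla\Delta u\rangle=-\|Au\|^2$, we obtain the first inequality in
$$\Lambda\langle Au,u\rangle\le\|Au\|^2\le\lambda\langle Au,u\rangle .$$
The second holds by the choice of $u$. As $\lambda<\Lambda$, it follows that $Au=0$.

Thus $A$ has no spectrum in $(0,\Lambda)$. Its kernel consists of constants, since $\Omega$ is connected. So for every $v\in H^1(\Omega)$ there is a constant $a$, the projection of $v$ onto $\ker A$, such that
$$\Lambda\int_\Omega(v-a)^2\le\int_\Omega|\nabla v|^2. \tag{9}$$

### Step 4. Restoring the tips

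Let $v\in H^1(M^\circ)$ be orthogonal to $\ker\Delta$. Apply (9) on the domains $\Omega_k$ given by the radii $\varepsilon_i/k$, which increase to $M^\circ$. The resulting constants $a_k$ are bounded, because $v-a_k$ is bounded in $L^2$ on a fixed small ball in $\Omega_1$. Pass to a subsequence with $a_k\to a$. Fatou's lemma gives
$$\Lambda\int_M(v-a)^2\le\int_M|\nabla v|^2 .$$
In particular the constant function $a$ lies in $L^2$, hence in $\ker\Delta$. So $\|v\|\le\|v-a\|$, and $\Lambda\|v\|^2\le\int_M|\nabla v|^2$. This proves $\lambda_1\ge\Lambda$. ∎

## 3. Comparison with the original proof, and credit

The proof in [S] has five components:

1. A self-improved Bochner inequality (Corollary 3.2).
2. Its extension, as a "mild Bakry–Émery inequality", to the whole domain of the singular Laplacian (Theorem 5.4). This rests on Ketterer's construction of a core for the cone Laplacian by separation of variables [K].
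3. A comparison of eigenvalues with the bottom of the spectrum of a Schrödinger operator (Theorem 3.11).
4. Hardy inequalities and form bounds on the singular space (Theorem 4.11 and Proposition 5.3).
5. Discreteness of the spectrum, obtained from an auxiliary metric with a synthetic Ricci bound (Theorem 6.1, stated for a compact space with one singularity).

Here components 1, 2, 3 and 5 are not needed, and component 4 is replaced by the one-variable Lemma. No result about operators on singular spaces is used. All differentiation takes place on a smooth manifold, and only the Poincaré inequality (9) passes to the limit.

The better constant comes from the square completed in (4). It involves only the mixed radial–tangential entries of the Hessian. These occur twice in $|\nabla^2u|^2$ and do not enter its trace, so using them costs none of the Lichnerowicz term $\frac1n(\Delta u)^2$.

Several ideas are borrowed.

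* Absorbing the curvature by a Hardy inequality is Sturm's idea. The profile $H$, and the calculus inequality (7) with its proof, are also his [S, Theorem 4.11 and Lemma 5.8].
* Adding a divergence and completing a square is the classical proof of Hardy's inequality.
* The boundary computation (5) is the one in Reilly's formula [R].
* Auxiliary functions that compensate for a non-convex boundary appear in the work of F.-Y. Wang [W]. Bonnefont and Joulin [BJ] use weights in Bochner's formula that treat radial and tangential directions differently.

The new step is to use the single tangential correction $w|T|^2\partial_r$, with the explicit weight of the Lemma, for both the singular curvature and the artificial boundary.

## References

[A] E. Aubry, *Finiteness of $\pi_1$ and geometric inequalities in almost positive Ricci curvature*, Ann. Sci. École Norm. Sup. 40 (2007), 675–695.

[BJ] M. Bonnefont and A. Joulin, *A note on the spectral gap for log-concave probability measures on convex bodies*, arXiv:2302.05207.

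[CR] G. Carron and C. Rose, *Geometric and spectral estimates based on spectral Ricci curvature assumptions*, J. Reine Angew. Math. 772 (2021), 121–145.

[K] C. Ketterer, *Cones over metric measure spaces and the maximal diameter theorem*, arXiv:1311.1307.

[L] A. Lichnerowicz, *Géométrie des groupes de transformations*, Dunod, 1958.

[M] I. Mondello, *An Obata singular theorem for stratified spaces*, arXiv:1511.08093.

[O] B. O'Neill, *Semi-Riemannian Geometry*, Academic Press, 1983.

[R] R. C. Reilly, *Applications of the Hessian operator in a Riemannian manifold*, Indiana Univ. Math. J. 26 (1977), 459–472.

[S] K.-T. Sturm, *Bakry–Émery, Hardy, and spectral gap estimates on manifolds with conical singularities*, arXiv:2405.10734.

[W] F.-Y. Wang, *Estimates of the first Neumann eigenvalue and the log-Sobolev constant on non-convex manifolds*, Math. Nachr. 280 (2007), 1431–1439.
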